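# Failure of conjugate pairing in the dilute thermostatted Lorentz gas with nonperpendicular fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a magnetic field $B$ breaks the conjugate pairing of Lyapunov exponents along typical trajectories of the dilute three-dimensional Lorentz gas with an electric field $E$ and an isokinetic thermostat. For randomly placed spheres and any fields with $E\cdot B\ne0$, the two pair sums differ except at isolated values of the collision frequency. In weak fields their difference is an explicit negative multiple of $|E|^2(E\cdot B)^2$. As $|B|\to\infty$, the inner pair sum vanishes and the outer pair carries all the phase space contraction. For a cubic lattice of small spheres, under a Diophantine condition on the drift direction, the difference per collision grows at least logarithmically with $|B|$.

## I. Introduction

In many thermostatted systems the Lyapunov exponents can be grouped into pairs with a common sum. This conjugate pairing rule (CPR) allows the dissipation, and hence a transport coefficient, to be read off from the two extreme exponents. Dettmann and Morriss proved it for isokinetic dynamics with potential forces [1], and their result was extended to hard collisions [2,3]. For the dilute random Lorentz gas without a magnetic field, Latz, van Beijeren and Dorfman calculated all four nontrivial exponents to second order in $E$ and found them paired [4].

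Less is known about the failure of the rule. Violations were found numerically on periodic orbits of an isoenergetic system [5], and deviations under shear were estimated in Ref. [6]. Dolowschiák and Kovács [7] added a magnetic field to the isokinetic Lorentz gas on a cubic lattice. They gave a Hamiltonian formulation for perpendicular fields, and their simulations showed unequal pair sums for other orientations. We know of no proof of this effect for typical trajectories, and of no formula for its size.

Here we give both for small scatterers. As in kinetic theory [4,8], the radius tends to zero before the number of collisions tends to infinity. For a random array we treat all nonperpendicular fields and compute the violation in the weak and strong field limits. For the cubic lattice we prove it in strong magnetic fields.

Section II reduces the problem to a comparison of two products of $2\times2$ matrices. Section III states the results and Sec. IV discusses them. The proofs are in the Appendices.

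## II. Tangent dynamics in electric and magnetic fields

### A. The model

With unit mass, charge and speed, the motion between specular collisions with spheres of radius $R$ is
$$\dot q=p,\qquad \dot p=f(p)=E+p\times B-\alpha p,\qquad \alpha=E\cdot p. \tag{1}$$
Let $M_t$ be the flow on the momentum sphere, and put
$$p_t=M_tp,\qquad Q(p,\tau)=\int_0^\tau p_t\,dt,\qquad W=\partial Q/\partial p,\qquad G=E+iB .$$
The flow $M_t$ consists of Möbius maps. Indeed, it is the projection of $\dot\psi=\frac12(G\cdot\sigma)\psi$ under $p=\psi^\dagger\sigma\psi/\psi^\dagger\psi$, where $\sigma$ is the vector of Pauli matrices. If $E\cdot B\neq0$, it has an attracting fixed point $p_*$ (the drift direction), a repelling fixed point $p_r$, and no other periodic orbit.

### B. Flights and collisions

We remove the trivial directions by using the transverse variations
$$y=\delta q-(p\cdot\delta q)p,\qquad w=\delta p-(p\cdot\delta q)f .$$
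Identify $p^\perp$ with $\mathbb C$ by $v\mapsto v\cdot e$, where $e=e_1+ie_2$ and $(e_1,e_2,p)$ is a right-handed, parallel-transported frame. Then $p\times$ is multiplication by $i$, and $f=G\cdot e$. Put $\gamma=G\cdot p=\alpha+i\beta$.

Linearizing Eq. (1) gives $\delta\dot p=-\gamma\,\delta p$. Hence $DM_\tau=mO$, where $m=\exp(-\int_0^\tau\alpha\,dt)$ and $O$ is an isometry. Since also $\dot f=-\gamma f$ and $\frac{d}{dt}(p\cdot\delta q)=f\cdot y$, we get
$$\dot y=w,\qquad \dot w=-\gamma w-\tfrac12\left(|f|^2y+f^2\bar y\right).$$
The resulting $4\times4$ flight matrix has determinant $m^2$. Substitute $y=e^{-\frac12\int\gamma}z$ and use $2\dot\gamma=|f|^2+G\cdot G-\gamma^2$. This gives the case $\epsilon=+1$ of
$$\ddot z=\left[\tfrac14\left(|E|^2-|B|^2-|f|^2\right)+i\epsilon\kappa\right]z-\tfrac12f^2e^{i\int\beta}\,\bar z,\qquad \kappa=\tfrac12E\cdot B. \tag{2}$$

The case $\epsilon=-1$ is the adjoint equation. Thus the Wronskian $z_+\cdot\dot z_--\dot z_+\cdot z_-$ of solutions with opposite $\epsilon$ is constant.

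Let $Z_\epsilon$ map $\dot z(0)$ to $z(\tau)$ when $z(0)=0$, and set $F_\epsilon=e^{-\frac12\int\gamma}Z_\epsilon$. Then $F_+$ is the $w\to y$ block of the flight matrix. By the Wronskian identity, the same block of the inverse matrix is $-F_-^T/m$. Computing these blocks from $\delta q_\tau=\delta q_0+W\delta p_0$ instead, we find on $p^\perp$
$$F_+=\Pi_\tau W,\qquad F_-=OW^T, \tag{3}$$
where $\Pi_\tau$ projects onto $p_\tau^\perp$. Jacobi's identity for complementary minors gives $\det Z_+=\det Z_-$.

At a collision with incoming momentum $p$, write the normal as $n=r-p\cos\theta$ with $r\perp p$. Let $S$ be the reflection. A neighbouring trajectory is delayed by $n\cdot y/\cos\theta$, so
$$y\to Sy,\qquad w\to Sw+\frac2RKy+(Sf^{\rm in}-f^{\rm out})\frac{n\cdot y}{\cos\theta}, \tag{4}$$
$$Kv=2(r\cdot v)p+v\cos\theta-\frac{(r\cdot v)\,r}{\cos\theta}. \tag{5}$$
The map $K$ multiplies the component in the scattering plane by $1/\cos\theta$ and the other component by $\cos\theta$, and then applies $S$. In particular $K^T=SKS$. An impact parameter $r$ uniform in the unit disc gives a uniform outgoing direction.

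Collision $i$ has normal $n_i$ and outgoing momentum $p_i$, and is followed by a flight of duration $\tau_i$. Let $T_N$ be the tangent map from just before collision 1 to just after collision $N$, in the variables $(y,\,w+i\beta y/2)$. Let $t_N$ be the elapsed time and $s_1\ge\dots\ge s_4$ the singular values of $T_N$. We define
$$\lambda_j=\frac{\ln s_j}{t_N},\qquad \mathcal D_N=\ln\frac{s_1s_4}{s_2s_3}=t_N\left[(\lambda_1+\lambda_4)-(\lambda_2+\lambda_3)\right].$$
CPR asserts that $\mathcal D_N/t_N\to0$.

### C. Perpendicular fields

The argument of Refs. [2,3] covers $E\cdot B=0$, as the Hamiltonian formulation of Ref. [7] suggests. For $\kappa=0$, Eq. (2) is self-adjoint, so a flight multiplies the symplectic form in our variables by $m$.

Apart from $S$, a collision adds to the second variable the vector
$$\frac2RSKy+\frac{2(n\cdot y)}{\cos\theta}\left[(E\cdot n)r'+p\times B_t\right]-(B_t\cdot p)\,p\times y .$$
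Here $r'$ is the projection of $n$ on $p^\perp$, and $B_t$ is the part of $B$ tangent to the sphere. The antisymmetric parts of the two magnetic terms cancel, so the collision is symplectic. Hence $\mathcal D_N=0$ for every $R$ and every regular trajectory. From now on $E\cdot B\ne0$.

### D. Small scatterers

Each collision contributes a factor $2/R$ to the $y\to w$ block. Define
$$P_\pm=K_NF_\pm^{(N-1)}K_{N-1}\cdots F_\pm^{(1)}K_1 .$$
As $R\to0$ with the flight data fixed, $(R/2)^NT_N$ tends to a matrix whose only nonzero block is $P_+$. Likewise $(R/2)^N(\prod m_i)\,T_N^{-1}$ tends to a matrix whose only nonzero block is $-P_-^T$.

We have $s_1s_4=\|T_N\|/\|T_N^{-1}\|$ and $s_1s_2s_3s_4=\prod m_i^2$. Therefore, whenever $P_\pm$ are invertible,
$$\mathcal D_N\longrightarrow2\ln\frac{\|P_+\|}{\|P_-\|}. \tag{6}$$
Both $s_1$ and $s_2$ are then of order $R^{-N}$, so these trajectories are strongly unstable.

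## III. Results

### A. Random array

Let the centres form a Poisson process of intensity $\nu/\pi R^2$. The particle starts at the origin in a uniformly random direction.

**Theorem 1.** *Let $E\cdot B\neq0$. As $R\to0$ and then $N\to\infty$, the pair sums converge in probability:*
$$\lambda_1+\lambda_4\to-\bar\alpha+\Delta/2,\qquad \lambda_2+\lambda_3\to-\bar\alpha-\Delta/2 .$$
*Here $\bar\alpha$, the mean of $\alpha$, and $\Delta$ are nonrandom.*

*(a) For fixed fields, $\Delta$ is real analytic in $\nu>0$. As $\nu\to\infty$,*
$$\Delta=-\frac{64}{45}\,\frac{c_1(3+2c_2)}{1-c_2^2}\;\frac{|E|^2(E\cdot B)^2}{\nu^5}+O(\nu^{-6}), \tag{7}$$
*where $c_1=\frac{17}6-4\ln2$ and $c_2=12\ln2-8$. Consequently $\Delta\ne0$ except at isolated values of $\nu$.*

*(b) Fix $\nu$, $E$ and the direction of $B$, and put $a=|E\cdot B|/|B|$. As $|B|\to\infty$,*
$$\bar\alpha\to\bar\alpha_\infty=\nu^2\int_0^\infty e^{-\nu\tau}(a\tau\coth a\tau-1)\,d\tau>0,\qquad \Delta\to-2\bar\alpha_\infty . \tag{8}$$
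*Thus the inner pair sum tends to $0$ and the outer one to $-2\bar\alpha_\infty$.*

The numerical coefficient in Eq. (7) is about $-0.349$. By scaling, large $\nu$ is the same as weak fields. The proof is in Appendix B.

### B. Cubic lattice

Now let the centres be $\mathbb Z^3$. The particle starts on a sphere, at collision 0, with the Liouville distribution $\propto(n\cdot p)\,dn\,dp$.

We must exclude drift along a corridor. Call a radius $R$ *$L$-regular* if both of the following hold:

1. Every segment of length $LR^{-2}$ parallel to $p_*$ passes within $R/2$ of a lattice point.
2. Every cylinder of radius $R$ and length $R^{-2}$ parallel to $p_*$ contains at most $L$ lattice points.

For $p_*\parallel(1,2^{1/3},4^{1/3})$, all small radii are $L$-regular for one $L$. Almost every direction has, for some $L$, a sequence of $L$-regular radii tending to zero. Both facts are checked in Appendix C.

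**Theorem 2.** *Fix $L$, $|E|>0$ and an angle other than $\pi/2$ between the fields. There are constants $C$ and $B_0$ such that, for $|B|\ge B_0$ and every $N\ge2$,*
$$\limsup_{R\to0}\ \mathbb P\left(\mathcal D_N\ge-2(N-1)\ln|B|+CN\right)\le e^{-N},$$
*where $R$ runs through $L$-regular radii.*

So at fixed large $|B|$, the pair sums per collision differ by at least $2\ln|B|-O(1)$, with probability tending to one as $N\to\infty$. The proof is in Appendix C.

## IV. Conclusions

In the dilute random Lorentz gas, CPR holds at every collision frequency if and only if $E\cdot B=0$. The violation begins at sixth order in the fields, beyond the order reached in Ref. [4]. In a strong magnetic field it is as large as the dissipation itself: applying CPR to the extreme exponents then gives twice the true current along $E$.

Our theorems do not cover infinite time at fixed $R$. In particular, they do not cover the dense table simulated in Ref. [7], where the observed difference has the opposite sign. At fixed radius, exponential mixing of three-dimensional Sinai billiards without a complexity assumption was proved only recently, with no fields and finite horizon [9]. It also remains open whether the exceptional frequencies allowed by Theorem 1(a) occur.

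## Appendix A: Three properties of a flight

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

**Lemma 1.** *Fix $k\in\mathbb R^3$. On a flight curve with nonconstant momentum, only countably many pairs $t<t'$ satisfy $q(t')-q(t)=k$. For almost every $p$, no $\tau>0$ satisfies $Q(p,\tau)=k$.*

*Proof.* Otherwise such pairs accumulate at some pair $t<t'$. Two analytic unit-speed arcs with accumulating intersections coincide, so $q(t+s)+k=q(t'\pm s)$ for all $s$. The upper sign makes the momentum periodic. The lower sign gives $p=-p$ at time $(t+t')/2$. Both are impossible.

Each nonconstant momentum orbit therefore meets the exceptional set of the second statement at only countably many times. By Fubini's theorem that set is null. ∎

**Lemma 2.** *Let $\Gamma=2+|E|+|B|$. For all $p$, all unit $v\perp p$ and all $j\ge0$,*
$$\int_j^{j+1}\ln^2|F_\epsilon v|\,d\tau\le C(1+j+\ln\Gamma)^2,$$
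*where $C$ depends only on an upper bound for $|E|$.*

*Proof.* We have $|\ln m|\le|E|\tau$, $\|W\|\le\tau e^{|E|\tau}$ and $|f|\le\Gamma$. So the propagator of Eq. (2) for $\epsilon=+1$ and its inverse have norms at most $C\Gamma^Ce^{C\tau}$. The Wronskian identity gives the same bounds for $\epsilon=-1$. Hence $\rho=|z|+|\dot z|/\Gamma$ satisfies $|\ln\rho|\le C(1+\tau+\ln\Gamma)$.

The coefficients in Eq. (2) are $O(\Gamma^2)$. Consider an interval of length $c/\Gamma$, with $\rho=\rho_0$ at its start. Either $|z|\ge\rho_0/4$ throughout, or one component of $z$ increases at rate at least $\Gamma\rho_0/4$. In both cases $|z|<x\rho_0$ on a fraction $O(x)$ of the interval. Summing over such intervals proves the bound. ∎

For strong fields, let $\hat b=\pm B/|B|$, with the sign chosen so that $a=E\cdot\hat b>0$. Put $b(p)=\hat b-(\hat b\cdot p)p$ and $\delta=|p-p_r|^2$.

**Lemma 3.** *Fix $E$ and $\hat b$, and let $|B|$ be large. Then $p_*=\hat b+O(1/|B|)$. There is a scalar $\zeta(p,\tau)$ with $c\min(\tau,1)\le\zeta\le C/\delta$ such that, for all $\tau$,*
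$$\|W-\zeta\,\hat b\otimes b(p)\|\le\frac{C}{|B|\delta^2},\qquad |mO\,b(p)-b(p_\tau)|\le\frac{C(1+m)}{|B|}. \tag{A1}$$

*Proof.* A matrix $I+O(1/|B|)$ conjugates $G\cdot\sigma$ to $(a'+iB')\,\hat b\cdot\sigma$, where $a'=a+O(1/|B|)$ and $|B'|=|B|+O(1/|B|)$. So a Möbius map within $O(1/|B|)$ of the identity conjugates $M_t$ to the flow with parallel fields $a'\hat b$ and $B'\hat b$.

For the parallel flow, with $u=\hat b\cdot p$,
$$m_t=(\cosh a't+u\sinh a't)^{-1}\le\frac{2e^{-a't}}{1+u}.$$
The displacement along $\hat b$ is $-\ln m_\tau/a'$. Its gradient is $\zeta\,b(p)$, with
$$\zeta=\frac{\tanh a'\tau}{a'(1+u\tanh a'\tau)} .$$

The transverse velocity is $e^{-iB't}m_tp_\perp$. The $p$-differential of $m_tp_\perp$ and its time derivative are $O(e^{-a't}/(1+u)^2)$. One integration by parts therefore bounds the transverse part of $W$ by $C/(|B|(1+u)^2)$. The vector field $b$ is invariant under the parallel flow.

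Now undo the conjugacy, under which $1+u$ is comparable to $\delta$. This changes $W$ by $O(|B|^{-1}\int m_t\,dt)$ and $b$ by $O(1/|B|)$, which gives Eq. (A1). ∎

## Appendix B: Proof of Theorem 1

### 1. The limiting chain

We first show that the law of $(p_0,\tau_0,\dots,\tau_{N-1},p_N)$ converges in total variation to that of independent variables, with $p_i$ uniform and $\tau_i$ exponential of rate $\nu$. The method is Gallavotti's [10].

These data determine a path with vertices $q_i$, and centres $q_i-Rn_i$. Almost surely no collision is grazing and the path visits each vertex only once. For the flights adjacent to a vertex, this follows from Lemma 1 with $k=0$. Any other flight is separated from the vertex by a displacement that is independent of its shape and has a density. The density exists because the Jacobian $\det F_+$ of $Q$ is analytic and not identically zero.

For small $R$ the path is thus a trajectory among these spheres. The change of variables to the centres is triangular, with a factor $(R^2/4)\,d\tau_{i-1}dp_i$ for each sphere. All other centres must avoid a tube of volume at most $\pi R^2\sum\tau_i+O(R^3)$. The density of the data therefore has lower limit at least
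$$(4\pi)^{-1}(\nu/4\pi)^Ne^{-\nu\sum\tau_i}.$$
This function has total mass one, which proves the convergence.

For each $\epsilon$, the momentum and the line spanned by the image of a vector under $P_\epsilon$ form a Markov chain. Its state space $\{(p,\pm v):v\perp p,\ |v|=1\}$ is compact.

This chain satisfies Doeblin's condition. A collision whose scattering plane is perpendicular to $v$, or contains $v$, turns the frame $(v,p\times v,p)$ about its first or second axis, through any nonzero angle. By Euler's parametrization of rotations, three collisions reach an open dense set of states as regular values. Any two starting states thus have a common regular value. This persists for nearby starting states and when short flights are inserted, since $F_\epsilon/\tau$ tends smoothly to the identity. By compactness, the three-step laws from any two states overlap by a fixed positive mass.

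The chain has a unique stationary law and a spectral gap on bounded functions. By Lemma 2 and the ergodic theorem, applied to two basis vectors,
$$\frac1N\ln\|P_\epsilon\|\to\Lambda_\epsilon=\mathbb E_\epsilon\ln|F_\epsilon v|+{\rm const}$$
almost surely. Here $(p,v)$ is the stationary state after a collision. The constant is the mean of $\ln|Kv|$ over the outgoing direction, which by symmetry does not depend on the incoming state.

Since $t_N/N\to1/\nu$, Eq. (6) proves the convergence in Theorem 1, with
$$\Delta=2\nu(\Lambda_+-\Lambda_-),\qquad \bar\alpha=-\nu\,\mathbb E\ln m. \tag{B1}$$

For analyticity we follow an idea of Peres [11]: the parameter $\nu$ changes only the weights $\nu e^{-\nu\tau}d\tau$, and not the matrices. The transition operator is therefore holomorphic in operator norm for ${\rm Re}\,\nu>0$. By Lemma 2, so is the bounded function $\int\nu e^{-\nu\tau}\ln|F_\epsilon v|\,d\tau$. The spectral gap makes the stationary law analytic near each real $\nu>0$. Hence $\Delta$ is analytic there.

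### 2. Weak fields

By scaling we may take $\nu=1$ and fields of size $h\to0$. We treat $\kappa$ as an independent parameter of order $h^2$, and call a term *odd* if it changes sign with $\epsilon$.

*Validity of the expansion.* Let $\mathcal K$ and $\Phi$ be the collision and flight operators, and let $\langle\cdot\rangle$ be the rotation-invariant mean. The operator $\mathcal K$ commutes with rotations and satisfies Doeblin's condition. Hence $\tilde\phi=\sum_{n\ge0}\mathcal K^n(\phi-\langle\phi\rangle)$ is smooth whenever $\phi$ is. The stationary law $\pi$ before a collision obeys
$$\pi(\phi)=\langle\phi\rangle+\pi\big(\mathcal K(\Phi-1)\tilde\phi\big).$$

The function $\Phi\tilde\phi$ has a uniform Taylor expansion in $h$ with smooth coefficients, because flights with $\tau>c/h$ have exponentially small probability. By Lemma 2, the same is true of the mean of $\ln|F_\epsilon v|$ over $\tau$. Iterating the identity shows that the formal series for $\pi$ and $\Lambda_\epsilon$ are asymptotic to all orders.

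*Which terms matter.* Let $I_j(p)$ be the density of $p$, relative to the uniform law, times the conditional mean of the complex number $v^{2j}$.

A term of order $h^n$ in the stationary law is a rotation-covariant polynomial in $E$, $B$ and $\kappa$. It contains only angular momenta $l\le n$, and only $l\le n-2$ if it is odd. Since $v^{2j}$ requires $l\ge2j$, we have $I_j=O(h^{2j})$, with odd part $O(h^{2j+2})$. Moreover $I_0$ is even, and equals 1 after a collision.

In $I_1$ we keep the even term of order $h^2$ and the odd term of order $h^4$. Both have $l=2$. Their sum is therefore $H(e,e)$ after a collision and $H^{\rm in}(e,e)$ before it, for complex symmetric traceless tensors $H$ and $H^{\rm in}$.

*The flight.* Write $Z_\epsilon v=A(v+\mu\bar v)$, and let $^\circ$ denote the traceless part. Put
$$\omega=\frac{\epsilon\kappa}6,\qquad H_0=-\frac1{12}(G\otimes G)^\circ=X_0+iY_0 .$$
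Two iterations of Eq. (2) give
$$\arg A=\omega\tau^2+O(h^3),\qquad \mu=\tau^2(1-i\omega\tau^2)H_0(e,e)+\dots. \tag{B2}$$
The terms omitted in $\mu$ are even and $O(h^3)$, or odd and $O(h^5)$. To obtain the odd term, note that $\kappa$ cancels from the coefficient of $\bar v$ in the second iterate, so it enters $\mu$ only through $A$.

The flight sends $v^2$ to $e^{2i\arg A}(v^2+\mu)/(1+\bar\mu v^2)$. The motion of $p$ and of the frame is even and $O(h)$, so it does not affect the retained terms. Using $\mathbb E\tau^2=2$ and $\mathbb E\tau^4=24$, we get
$$H^{\rm in}=(1+4i\omega)H+(2+24i\omega)H_0. \tag{B3}$$

The map $M_\tau$ is a rotation followed by a boost with vector $\tau E+O(h^2)$. A boost with vector $\chi$ turns the uniform law into the density $(\cosh|\chi|-p\cdot\hat\chi\sinh|\chi|)^{-2}$. So the $l=2$ part of $I_0^{\rm in}$ at order $h^2$ is $V(p,p)$, where
$$V=6(E\otimes E)^\circ .$$

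*The collision.* Use incoming and outgoing frames whose common real axis is normal to the scattering plane. Put $x=\cos^2\theta$, which is uniform on $[0,1]$, and $\eta=(1-x)/(1+x)$. Then $Kv\propto\bar v-\eta v$, so
$$v^2\to\frac{\bar v^2-\eta}{1-\eta\bar v^2}=-\eta+(1-\eta^2)\bar v^2+\cdots.$$
The omitted terms involve only $I_j$ with $j\ge2$.

Expand $\bar e^{\,\rm in}$ and $p^{\rm in}$ in the outgoing basis $e,\bar e,p$. Their coefficients on $e$ are $x$ and $\pm i\sqrt{x(1-x)}$, respectively. Only the $(e,e)$ component survives the average over the scattering plane. Hence
$$H=c_1V+c_2\overline{H^{\rm in}}, \tag{B4}$$
$$c_1=\int_0^1\eta\,x(1-x)\,dx=\tfrac{17}6-4\ln2,\qquad c_2=\int_0^1(1-\eta^2)x^2\,dx=12\ln2-8 .$$

Equations (B3) and (B4) give $H=X+iY+\omega(X'+iY')$, where
$$X=\frac{c_1V+2c_2X_0}{1-c_2},\qquad Y=-\frac{2c_2Y_0}{1+c_2},$$
$$X'=-\frac{c_2(4Y+24Y_0)}{1-c_2},\qquad Y'=-\frac{c_2(4X+24X_0)}{1+c_2}.$$

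*The exponent.* We have
$$\ln|F_\epsilon v|=\tfrac12\ln(m\det Z_\epsilon)-\tfrac12\ln(1-|\mu|^2)+\ln|1+\mu\bar v^2| .$$
The first term is even. By Eq. (B2), the odd part of the second is $O(h^7)$. In the third, only ${\rm Re}\,\mu\bar v^2$ contributes an odd term of order $h^6$.

By Schur orthogonality, $\langle H_0(e,e)\overline{H(e,e)}\rangle=\frac45H_0:\bar H$. Up to $O(h^7)$, the odd part of $\Lambda_\epsilon$ is therefore the part of $\frac45{\rm Re}[(2-24i\omega)H_0:\bar H]$ linear in $\omega$:
$$\frac{4\omega}5\Big[2(X_0:X'+Y_0:Y')+24(Y_0:X-X_0:Y)\Big]=\frac{32\,\omega}5\,\frac{c_1(3+2c_2)}{1-c_2^2}\;Y_0:V .$$
The terms in $X_0:Y_0$ have cancelled. Finally,
$$Y_0:V=-\tfrac23|E|^2\,E\cdot B,\qquad \omega=\epsilon\,E\cdot B/12 .$$
By Eq. (B1), $\Delta$ is four times the odd part at $\epsilon=+1$. This proves Eq. (7). A nonzero analytic function has isolated zeros, so part (a) follows.

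### 3. Strong magnetic field

First we show that the outgoing $v$ is rarely almost perpendicular to $\hat b$. Fix any incoming state. Let $b_1,b_2,b_3$ be the components of $\hat b$ in its frame $(v,p\times v,p)$, and $r_1,r_2$ those of $r$. By Eq. (5),
$$\cos\theta\;\hat b\cdot Kv=b_1(\cos^2\theta-r_1^2)-b_2r_1r_2+2b_3r_1\cos\theta .$$
This is a quadratic form in the unit vector $n$, with coefficients of norm bounded below. Its modulus is therefore below $x$ on a set of area $O(\sqrt x)$. Since $|Kv|\le1/\cos\theta$, the outgoing state satisfies
$$\mathbb P(|\hat b\cdot v|<x)\le C\sqrt x, \tag{B5}$$
uniformly in the incoming state.

Take $x=|B|^{-1/10}$. Consider the event that $\delta$, $\tau$, $e^{-|E|\tau}$ and $|\hat b\cdot v|$ all exceed $x$. Its complement has probability $O(|B|^{-c})$. On this event $|b(p)|\ge x$. Equations (3) and (A1) then give, with relative error $o(1)$,
$$F_+v\simeq\zeta\,(\hat b\cdot v)\,b(p_\tau),\qquad F_-v\simeq m^{-1}\zeta\,(\hat b\cdot v)\,b(p_\tau),\qquad |b(p_\tau)|\simeq m|b(p)| .$$

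By Lemma 2, Lemma 3 and Eq. (B5), the logarithms of $|F_\pm v|$, $\zeta$, $m$, $|b(p)|$ and $|\hat b\cdot v|$ have second moments $O(\ln^2|B|)$. By the Cauchy–Schwarz inequality, the exceptional event contributes $o(1)$ to their means. Thus
$$\Lambda_+-\Lambda_-=\mathbb E\ln m+\mathbb E_+\ln|\hat b\cdot v|-\mathbb E_-\ln|\hat b\cdot v|+o(1).$$

The mean of $\ln|\hat b\cdot v|$ over one collision does not depend on $|B|$. It is continuous in the incoming state, because Eq. (B5) gives uniform integrability. In both chains the incoming momentum has the same law, and the incoming line approaches that of $b(p_\tau)$ in probability. The last two means therefore cancel in the limit, and Eq. (B1) gives $\Delta=-2\bar\alpha+o(1)$.

Finally, $m\to(\cosh a\tau+u\sinh a\tau)^{-1}$ with $u$ uniform on $[-1,1]$. The mean of $-\ln m$ over $u$ tends to $a\tau\coth a\tau-1$. Dominated convergence gives Eq. (8). ∎

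## Appendix C: Proof of Theorem 2

### 1. Regular radii

Stretch $\mathbb Z^3$ by $1/R'$ across $p_*$ and by $R'^2$ along it. Suppose the resulting unimodular lattice has no nonzero vector shorter than $\rho$. By Minkowski's second theorem its covering radius is at most $C\rho^{-2}$. Hence $R=2C\rho^{-2}R'$ is $L$-regular, with $L$ depending only on $\rho$.

The direction $(1,2^{1/3},4^{1/3})$ is badly approximable [12], meaning that $|k\times p_*|^2|k|\ge c$ for all nonzero $k\in\mathbb Z^3$. For it, one $\rho$ serves for all small $R'$.

For a general direction and a given $R'$, each $k$ with $|k|\le2\rho R'^{-2}$ excludes a solid angle $O((\rho R'/|k|)^2)$. These angles sum to $O(\rho^3)$. By Fatou's lemma, the directions that work along some sequence $R'\to0$ have measure at least $1-O(\rho^3)$.

### 2. A bound on the law of the collisions

Successive collisions in a lattice need not be independent, but an upper bound by a product measure is enough. Let $O_i$ be the isometry $O$ of flight $i$.

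**Lemma 4.** *Every sequence of $L$-regular radii tending to zero has a subsequence along which $\tau_0,\dots,\tau_{N-1}\to\infty$ in probability, and the joint law of $(p_i,O_i)_{0\le i<N}$ and $n_N$ converges. The limit is bounded by $C\varrho^{\otimes N}\otimes dn$, where $\varrho$ is a measure whose $p$-marginal is at most $C\,dp$. The constant depends only on $L$.*

*Proof.* We use induction on $N$. Assume that in the limit $p_0,\dots,p_{N-1}$ are absolutely continuous and collisions $0,\dots,N-1$ are almost surely nongrazing. For $N=1$ this holds by the choice of initial law.

A nongrazing departure cannot return to its own sphere in an arbitrarily short time. A bounded flight would therefore give, in the limit, $Q(p_i,\tau)\in\mathbb Z^3$ for some $\tau>0$. By Lemma 1 this has probability zero, so $\tau_i\to\infty$.

Locally uniformly for $p\ne p_r$, and in the $C^1$ sense,
$$Q(p,\tau)=\tau p_*+Q_\infty(p)+O(e^{-c\tau}),$$
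with $Q_\infty$ analytic. After a time $O(|\ln R|)$ the flight is within $R/4$ of a line parallel to $p_*$. Condition 1 then gives $\tau_i\le2LR^{-2}$ with probability tending to one.

Let $\Xi$ be the projection of $Q_\infty$ on $p_*^\perp$. Its differential at $p_*$ is multiplication by $1/(G\cdot p_*)$, which is invertible. So the critical points of $\Xi$, together with $p_*$ and $p_r$, form a closed null set. We may restrict each $p_i$ to a compact part of the complement, covered by finitely many small patches.

Describe the trajectory by $\mathbf x=(n_0,p_0,\tau_0,\dots,p_{N-1},\tau_{N-1},n_N)$. The lattice vectors joining successive spheres are
$$k_i=Q(p_i,\tau_i)+R(n_i-n_{i+1}).$$
Fix a patch for each $p_i$, and take all $\tau_i$ large and $R$ small. Two maps are relevant.

- In local coordinates, the derivative of $\mathbf x\mapsto(n_0,n_N,k_0,\dots,k_{N-1})$ is uniformly close to a fixed invertible matrix. This map is injective, with Jacobian at least $\prod\frac12|\det D\Xi(p_i)|$. Moreover, $(p_i,\tau_i)$ lies within $O(R)$ of the local solution $(\tilde p_i,\tilde\tau_i)$ of $Q=k_i$.
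- The map $\mathbf x\mapsto(n_0,p_0,k_0,\dots,k_{N-1})$ has Jacobian at most $R^{2N}$, by the triangular change of variables in Appendix B.1.

Dividing the two Jacobians, the probability of prescribed patches, prescribed $k_i$ and $n_N\in dn$ is at most
$$(C+o(1))\,dn\prod_{i<N}\frac{2R^2}{|\det D\Xi(\tilde p_i)|}. \tag{C1}$$
Ignoring obstruction by other spheres only increases this bound.

Let $\varrho_R$ put mass $2R^2/|\det D\Xi(\tilde p)|$ at $(\tilde p,O(\tilde p,\tilde\tau))$ for each such solution of $Q\in\mathbb Z^3$ with $\tau_R\le\tilde\tau\le3LR^{-2}$. Here $\tau_R\to\infty$ slowly enough that shorter flights have vanishing probability.

By condition 2, the relevant lattice vectors projecting into a fixed disc $U\subset p_*^\perp$ number at most $CR^{-2}|U|$ for small $R$. So any vague limit $\varrho$ of $\varrho_R$ has $p$-marginal at most $C\,dp$.

The isometry $O(p,\tau)$ is Lipschitz on each patch, uniformly in $\tau$, as is seen in the Möbius coordinate in which $M_t$ is linear. Summing Eq. (C1) therefore gives the product bound. In particular $n_N$ has a bounded limiting density. Since the incoming momentum tends to $p_*$, collision $N$ is nongrazing and $p_N$ is absolutely continuous in the limit. This closes the induction. ∎

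### 3. Comparison of the two products

For $p$ in a compact set avoiding $p_r$, the flight matrix and $m$ times its inverse stay bounded as $\tau\to\infty$. So Eq. (6) still applies, with $\tau_i=\infty$ and incoming momenta $p_*$. By Eqs. (3) and (A1),
$$\|F_+\|\le\frac{C}{|B|\delta^2}. \tag{C2}$$

Let $u\perp p$ be a unit vector and put $j=|p_*\cdot u|$. Since $|b(p)|\ge|\hat b\cdot u|$, Eq. (A1) gives
$$|F_-u|=|W^Tu|\ge cj^2-\frac{C}{|B|\delta^2}.$$
Differentiating $Q$ along the momentum flow gives $Wf(p)=p_*-p$, and hence also
$$|F_-u|\ge j/|f|\ge cj/|B| .$$
Use the first bound when $|B|j^2\delta^2$ exceeds a large constant, and the second otherwise. In both cases $|F_-u|\ge cj^3\delta^2$.

For $u=Kv/|Kv|$, Eq. (5) gives $j\ge2|r\cdot v|\cos\theta$. Together with Eq. (C2), this yields for every unit $v\perp p_*$
$$\frac{\|F_+K\|}{|F_-Kv|}\le\frac{C}{|B|\,\delta^4\,|r\cdot v|^3\cos^5\theta}. \tag{C3}$$
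The left side does not depend on $O$. By Hölder's inequality, its power $1/20$ has integral at most $C|B|^{-1/20}$ over the outgoing momentum, uniformly in $v$.

Fix a unit vector $v_1\perp p_*$, and let $v_{i+1}$ be the direction of $F_-^{(i)}K_iv_i$. Then
$$\frac{\|P_+\|}{\|P_-\|}\le\frac1{\cos^2\theta_N}\prod_{i=1}^{N-1}\frac{\|F_+^{(i)}K_i\|}{|F_-^{(i)}K_iv_i|}.$$
Each $v_i$ depends only on earlier flights. Integrate the power $1/20$ of this inequality against the product measure of Lemma 4, starting from the last collision. Under every limiting law we obtain
$$\mathbb E\left(\frac{\|P_+\|}{\|P_-\|}\right)^{1/20}\le C^N|B|^{-(N-1)/20}.$$
Markov's inequality and Eq. (6) now give Theorem 2. ∎
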